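\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Qu}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand\inv{^{-1}}
\newcommand\Vect{\operatorname{Vect}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\tr{\operatorname{tr}}
\newcommand\rev{{\operatorname{rev}}}
\newcommand\ab{{\operatorname{ab}}}
\newcommand\ad{{\operatorname{ad}}}
\newcommand\Q{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\A{\mathcal A}
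\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\W{\mathcal W}
\newcommand\CTR{\mathcal Z}
\newcommand\one{\mathbf 1}
\newcommand\slt{\mathfrak{sl}_2}

\begin{document}
\title[Modular data and Witt classes]{Modular data detect Witt classes of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modular data determine the Witt class of a modular category with positive dimensions within each coset of a subgroup of infinite rank, generated by the weakly group-theoretical categories and the categories of $\slt$ at odd levels. For classes in this subgroup, a category is a Drinfeld center exactly when its modular data fix a nonnegative integer vector with positive unit coefficient. On the other hand, $\exp(c\log^3d)$ prime modular categories of dimension $d$ can share their modular data while no two are related by Galois twists and zestings.
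\end{abstract}
\maketitle

\section{Introduction}

The modular data of a modular category are two matrices indexed by its simple objects: the matrix $S$ of Hopf link invariants and the diagonal matrix $T$ of twists. Mignard and Schauenburg \cite{MS} showed that they do not determine the category. Inequivalent categories with the same modular data are now called modular isotopes.

This leaves the problem of what isotopes have in common. The examples in \cite{MS} are Galois twists of each other, and that paper closes by asking whether this is always so for prime categories. They are also related by zesting \cite{DGPRZ,DKP}, and they are distinguished by further link invariants \cite{BDGRTW}. More recent examples are twisted doubles that agree on all links with two components \cite{LT}, and Galois conjugate centers of Haagerup--Izumi categories \cite{GSY}.

The relation studied here is Witt equivalence \cite{DMNO}. Two modular categories $\C,\D$ are Witt equivalent if $\C\boxtimes\D^\rev$ is a Drinfeld center. In physical terms, there is a gapped domain wall between the two phases. Lan, Wang and Wen \cite{LWW} proposed to recognize such walls from matrices of nonnegative integers that intertwine the modular data. Kawahigashi \cite{Kaw} showed that an individual matrix of this kind need not come from a wall. The question remained whether the existence of such a matrix forces the existence of some wall. The Witt invariants that have been extracted from modular data are the higher central charges and signatures \cite{NSW,NRWZ}. Higher central charges, suitably extended, settle the problem for pointed categories \cite{KKOSS}. But all these invariants are roots of unity, so they cannot show that a Witt class has infinite order. For instance, they are all trivial on a suitable power of the Fibonacci category, which is not a center \cite{BD}.

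Let $\W_0$ be the subgroup of the Witt group generated by the weakly group-theoretical categories and the categories $\C(\slt,k)$ with $k$ odd. It has infinite rank \cite{DNO}. Our main result, Theorem~\ref{thm:main}, concerns any two modular categories with positive dimensions whose Witt classes differ by an element of $\W_0$. It says that they are Witt equivalent if and only if their modular data are intertwined by a nonnegative integer matrix with positive entry at the two units. In particular, two such categories are Witt equivalent if they are isotopes. Only the difference of the Witt classes is restricted; the categories themselves are arbitrary. We do not prove the statement for the whole Witt group.

The proof starts from the parity rule for modular invariants \cite{RTW,CG}: a nonnegative invariant of $S$ and $T$ is also fixed by certain diagonal sign matrices. While $S$ and $T$ generate a finite group, we show that for $\slt$ at odd levels the sign matrices make the group infinite, and that its Lie algebra obstructs nonnegative invariants in all tensor powers at once. A similar enlargement of a finite group underlies the Gleason--Pierce theorem on divisible self-dual codes; see \cite{NRS}.

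In the last section we answer the question of \cite{MS} in the negative, with families whose size has the largest order of growth possible for twisted doubles. The construction uses alternating three-cocycles that vanish on subgroups of rank two, an idea taken from Luo and Tian \cite{LT}.

\section{Preliminaries}
\label{sec:prelims}

All categories are defined over $\CC$; our general references are \cite{EGNO,DGNO}. We call a modular category \emph{positive} if the dimensions $d_a$ of its simple objects are positive. Thus it is pseudo-unitary and carries its canonical spherical structure. Unitary modular categories are positive.

We normalize $S$ to be symmetric and unitary with $S_{\one a}=d_a/\sqrt{\dim\C}$, and put $T=\operatorname{diag}(\theta_a)$. Then $(ST)^3$ is $S^2$ times a root of unity, the multiplicative central charge. Reversing the braiding conjugates $S$ and $T$, and Deligne products correspond to Kronecker products. For each $\sigma\in\Gamma:=\Gal(\Q^\ab/\Q)$ there are a permutation $\hat\sigma$ of the simple objects and signs $\epsilon_\sigma(a)$ with
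\begin{equation}\label{eq:galois}
\sigma(S_{ab})=\epsilon_\sigma(a)S_{\hat\sigma(a),b},
\end{equation}
see \cite{CG} and \cite[Appendix]{ENO}.

We write $[\C]$ for the Witt class of $\C$. We have $[\C]\inv=[\C^\rev]$, and $[\C]=1$ if and only if $\C$ is braided equivalent to the center of a fusion category \cite{DMNO}. By \cite{Nat14}, the classes of the nondegenerate weakly group-theoretical categories form the subgroup $\W_{\mathrm{wgt}}$ generated by pointed and Ising categories. This is a torsion group. Each of its elements is represented by a positive category $\A$ or $\A\boxtimes\mathcal I$, where $\mathcal I$ is an Ising category and $\A$ is pointed and \emph{anisotropic}, meaning that $\theta_a\neq1$ for $a\neq\one$. The central charge of $\A$ is an eighth root of unity, and that of $\mathcal I$ is a primitive sixteenth root of unity; see \cite{DGNO,DMNO}.

For odd $n\geq5$, the category $\C(\slt,n-2)$ is the Deligne product of a pointed category of rank two and a positive modular category $\B_n$. The simple objects of $\B_n$ carry the \emph{labels} $a=1,3,\dots,n-2$, the unit has label $1$, and \cite{BK}
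\begin{equation}\label{eq:data}
S_{ab}=\frac2{\sqrt n}\sin\frac{\pi ab}n,\qquad\theta_a=\exp\Big(2\pi i\,\frac{a^2-1}{4n}\Big).
\end{equation}
Since $\C(\slt,1)$ is pointed, $\W_0$ is generated by $\W_{\mathrm{wgt}}$ and the classes $[\B_n]$.

\section{Nonnegative invariants}
\label{sec:invariants}

A \emph{nonnegative invariant} of a positive modular category is a vector $v=(v_a)$ of nonnegative integers with
\[
Sv=v,\qquad Tv=v,\qquad v_\one>0 .
\]
Its existence depends only on the modular data. A nonnegative invariant of $\C\boxtimes\D^\rev$ is the same as a matrix $M$ of nonnegative integers with
\begin{equation}\label{eq:M}
S_\C M=MS_\D,\qquad T_\C M=MT_\D,\qquad M_{\one\one}>0 .
\end{equation}

\begin{Lem}\label{lem:witt}
Let $\C$ and $\D$ be Witt equivalent positive modular categories. Then \eqref{eq:M} has a solution in nonnegative integers. Moreover, $\C$ has a nonnegative invariant if and only if $\D$ has one.
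\end{Lem}
\begin{proof}
We have $\C\boxtimes\D^\rev\cong\CTR(\F)$ for a fusion category $\F$. Comparing dimensions shows that $\F$ is pseudo-unitary, and its canonical spherical structure induces the positive one on $\CTR(\F)$. The multiplicities of the simple objects in the canonical Lagrangian algebra of $\CTR(\F)$ form a vector fixed by $S$ and $T$ \cite[Thm.~3.4]{KR}, with unit coefficient $1$. This is the required $M$. If $v$ is a nonnegative invariant of $\D$, then $Mv$ is one of $\C$, because $(Mv)_\one\geq M_{\one\one}v_\one>0$. The situation is symmetric.
\end{proof}

For $\sigma\in\Gamma$ let $E_\sigma$ be the diagonal matrix with entries $\sgn\sigma(d_a)$. These \emph{sign matrices} are compatible with Deligne products. The following is the parity rule \cite{RTW,CG}.

\begin{Lem}\label{lem:parity}
A nonnegative invariant $v$ satisfies $E_\sigma v=v$ for all $\sigma\in\Gamma$.
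\end{Lem}
\begin{proof}
Applying $\sigma$ to $v=Sv$ and using \eqref{eq:galois} gives $v_a=\epsilon_\sigma(a)v_{\hat\sigma(a)}$. If $v_a>0$, then $\epsilon_\sigma(a)=1$, and so $\sigma(S_{a\one})=S_{\hat\sigma(a),\one}>0$. This applies in particular to $a=\one$. Hence $\sigma(d_a)=\sigma(S_{a\one})/\sigma(S_{\one\one})>0$ whenever $v_a>0$.
\end{proof}

\section{The odd levels of $\slt$}
\label{sec:odd}

Fix an odd $n\geq5$ and put $\zeta=\exp(2\pi i/n)$. Fractions in exponents of $\zeta$ are read in $\ZZ/n$. Let $V=V_n$ be the space of odd functions on $\ZZ/n$, and put $e_a=(\delta_a-\delta_{-a})/\sqrt2$ for $0\neq a\in\ZZ/n$. The $e_a$ with $a$ a label form an orthonormal basis. For odd $a,b$ we have $\exp(\pi iab/n)=-\zeta^{ab/2}$. So \eqref{eq:data} says that $T$ is multiplication by $\zeta^{(a^2-1)/4}$, and that $S$ is $i$ times the Fourier transform with kernel $\zeta^{ab/2}/\sqrt n$. In particular $T^n=1$ and
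\begin{equation}\label{eq:Ssq}
S_{ab}^2=\frac1n\big(2-\zeta^{ab}-\zeta^{-ab}\big).
\end{equation}
For a unit $m$ of $\ZZ/n$ put $s_m(a)=\sgn\sin(2\pi ma/n)$. If $\sigma(\zeta)=\zeta^\ell$, then $E_\sigma$ is multiplication by $\pm s_{\ell/2}s_{1/2}$, with the sign fixed by $E_\sigma e_1=e_1$.

Let $G=G_n\subset U(V)$ be the closure of the group generated by $S$, $T$ and all $E_\sigma$. It is a compact Lie group. Let $\mathfrak s=\mathfrak s_n$ be the derived algebra of its Lie algebra; it is semisimple. For $\xi\in\End(V)$ we write $\xi_{ab}$ for the matrix entries with respect to the vectors $e_a$.

\begin{Lem}\label{lem:separate}
The group generated by the sign matrices acts on the lines $\CC e_a$, with $a$ a label, by pairwise distinct characters. The group $G$ acts irreducibly on $V$.
\end{Lem}
\begin{proof}
If two labels $a,b$ give the same character, then $s_m(a)s_{1/2}(a)=s_m(b)s_{1/2}(b)$ for all units $m$. Now $s_{1/2}$ is constant on the labels, as all dimensions are positive. Thus $s_{2^j}(a)=s_{2^j}(b)$ for all $j\geq0$. The sign $s_{2^j}(a)$ records the $(j+1)$-st binary digit of $a/n$, so $a=b$. (Powers of $2$ are used in a similar way in \cite{Gan}.)

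A $G$-stable subspace is therefore spanned by some of the $e_a$. It is zero or all of $V$, since $S_{1a}\neq0$ for every label $a$.
\end{proof}

The next lemma will separate the level $n$ from all smaller levels.

\begin{Lem}\label{lem:normal}
Let $q$ be a prime dividing $n$, and $N$ a normal subgroup of $G$ containing $T^{n/q}$. Then no nonzero element of $\mathfrak s$ commutes with $N$.
\end{Lem}
\begin{proof}
The linear span $R$ of $N$ is an algebra stable under conjugation by $G$. It contains the projection $\Pi$ onto the fixed space of $T^{n/q}$, which is spanned by the $e_b$ with $b\equiv1\pmod q$. Hence it contains $S\Pi S\inv$. By Lemma~\ref{lem:separate}, averaging over the group of sign matrices shows that $R$ also contains the diagonal part of $S\Pi S\inv$. By \eqref{eq:Ssq}, the diagonal entry at the label $a$ is
\[
\frac1n\sum_{\substack{b\in\ZZ/n\\ b\equiv1\ (q)}}\big(2-\zeta^{ab}-\zeta^{-ab}\big)=
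\begin{cases}\frac2q\big(1-\cos\frac{2\pi a}n\big)&\text{if }\frac nq\mid a,\\[2pt] \frac2q&\text{otherwise.}\end{cases}
\]
The value at $a=n/q$ occurs at no other label. So $R$ contains the projection onto $\CC e_{n/q}$, and with it the projections onto all $G$-translates of this line. These lines span $V$, and each of them is stable under the commutant of $N$. Therefore the commutant is commutative.

The elements of $\mathfrak s$ that commute with $N$ form a $G$-stable subspace, hence an ideal of $\mathfrak s$. This ideal is abelian, so it is zero.
\end{proof}

We now show that $\mathfrak s$ moves the unit in a direction with nontrivial twist.

\begin{Lem}\label{lem:tangent}
There are $\xi\in\mathfrak s$ and a label $a$ with $\theta_a\neq1$ and $\xi_{a1}\neq0$.
\end{Lem}
\begin{proof}
Choose a prime $q\mid n$ and put $C=ST^{n/q}S\inv$. Then $C^q=1$, and $C$ has at most $(q+1)/2$ distinct eigenvalues. Let $H\subset G$ be the closure of the group generated by $C$, $T$ and the sign matrices. We define an $H$-stable subspace $L$ with $2\leq\dim L\leq q$.

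If $n=q$, let $L=V$. The relation between $(ST)^3$ and $S^2=1$ shows that $C$ is a scalar multiple of $T\inv ST\inv$. So $|C_{ab}|=|S_{ab}|\neq0$ for all labels $a,b$.

If $n>q$, let $L$ be the span of the $q$ orthonormal vectors $e_a$ with $a\equiv1\pmod{n/q}$. The operator $C$ is convolution with a function supported on the multiples of $n/q$. Its values there are quadratic Gauss sums modulo $q$, divided by $q$. Thus $C$ preserves $L$, and all entries of $C|_L$ have squared modulus $1/q$.

In both cases, Lemma~\ref{lem:separate} shows that $H$ acts irreducibly on $L$, and that some sign matrix $E$ is not scalar on $L$.

\smallskip
\emph{Step 1: the trace $t$ of $ECEC\inv$ on $L$ is not an algebraic integer.} Write $E_a$ for the diagonal entries of $E$, so that $t=\sum_{a,b}E_aE_b|C_{ab}|^2$, summed over the basis of $L$. If $n>q$, then $t=(\sum_aE_a)^2/q$. Here $0<|\sum_aE_a|<q$, which proves the claim.

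If $n=q$, view $E$ as a function on the group $\FF_q^\times/\{\pm1\}$, and let $u=E*E$ be its convolution square. By \eqref{eq:Ssq},
\[
qt=\sum_{c\in\FF_q^\times}u(c)(1-\zeta^c)=-\sum_{c\in\FF_q^\times}\big(u(c)+u_0\big)\zeta^c,\qquad u_0=\sum_{c\in\FF_q^\times}u(c).
\]
The $\zeta^c$ form a basis of $\ZZ[\zeta]$. So if $t$ is integral, then $u$ is constant modulo $q$. The group algebra of $\FF_q^\times/\{\pm1\}$ over $\FF_q$ is a product of copies of $\FF_q$. Hence all nontrivial characters vanish on $E$, and $E$ is constant modulo $q$. This contradicts the choice of $E$.

\smallskip
\emph{Step 2: the Lie algebra of $H|_L$ is not abelian.} Let $K$ be the closure of the group generated by $C|_L$ and $ECE|_L$. By Step 1 it is infinite. Suppose that its Lie algebra is abelian. The two generators have order dividing $q$ and permute the weight spaces of this Lie algebra in $L$. A nontrivial permutation would be a cycle of $q$ lines, which would give the generator $q$ distinct eigenvalues. This is impossible, so each weight space is $K$-stable. On a weight space the identity component of $K$ acts by scalars, while the determinant of every element of $K$ is a $q$-th root of unity. Thus the identity component is trivial and $K$ is finite, a contradiction.

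\smallskip
\emph{Step 3.} Let $\mathfrak d\subset\mathfrak s$ be the derived algebra of the Lie algebra of $H$. By Step 2, $\mathfrak d|_L$ is a nonzero semisimple Lie algebra.

For a unit $\ell$ of $\ZZ/n$ define $P_\ell e_a=e_{\ell a}$. Up to scalars, conjugation by $P_\ell$ takes $T$ and $C$ to powers of themselves. It also permutes the functions $s_ms_{m'}$, which up to sign are products of sign matrices. So $P_\ell$ normalizes $U(1)H$, and therefore $\mathfrak d$.

Assume that the lemma is false. Then $\xi_{a1}=0$ for all $\xi\in\mathfrak d$ and all $a$ with $a^2\neq1$ in $\ZZ/n$. Conjugating by the $P_\ell$, and using that $\xi$ is skew-Hermitian, we find that $\xi_{ab}=0$ whenever $a^2\neq b^2$ and one of $a,b$ is a unit. At most one basis vector of $L$ has an index that is not a unit. Hence $\mathfrak d|_L$ commutes with $T|_L$.

Now $T|_L$ has a simple eigenvalue. Indeed, if $n=q$ or $q^2\mid n$, all its eigenvalues are simple. In the remaining case, the eigenvalue at the unique index divisible by $q$ is simple. Being semisimple, $\mathfrak d|_L$ annihilates the corresponding eigenline. The subspace of $L$ annihilated by $\mathfrak d$ is thus nonzero and $H$-stable. So $\mathfrak d|_L=0$, a contradiction.
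\end{proof}

\begin{Prop}\label{prop:none}
Let $I$ be a finite nonempty set of odd integers $n\geq5$. For $n\in I$ let $m_n\geq1$, and let $\B_n'$ be either $\B_n$ or $\B_n^\rev$. Then $\boxtimes_{n\in I}(\B_n')^{\boxtimes m_n}$ has no nonnegative invariant.
\end{Prop}
\begin{proof}
Suppose that $v\in\bigotimes_nV_n^{\otimes m_n}$ is one. Let $\tilde G\subset\prod_{n\in I}U(V_n)$ be the closure of the group generated by the tuple of the $S$-matrices of the $\B'_n$, the tuple $\tilde T$ of their $T$-matrices, and the tuples of their sign matrices $E_\sigma$, for $\sigma\in\Gamma$. By Lemma~\ref{lem:parity}, $\tilde G$ fixes $v$, so its Lie algebra $\tilde{\mathfrak g}$ annihilates $v$. Reversal only replaces $T$ by $T\inv$, so $\tilde G$ projects onto each $G_n$. From now on $n$ is the largest element of $I$, and $m=m_n$.

We claim that every element of $\mathfrak s_n$ is the $n$-component of an element of $\tilde{\mathfrak g}$ whose other components vanish. Let $\mathfrak a\subset\tilde{\mathfrak g}$ be a $\tilde G$-stable subspace that projects onto $\mathfrak s_n$; an example is $[\tilde{\mathfrak g},\tilde{\mathfrak g}]$. Let $n'\in I$ be smaller than $n$, and let $\tilde N$ be the normal closure of $\tilde T^{n'}$ in $\tilde G$. This group acts trivially on $V_{n'}$. Its image $N$ in $G_n$ is normal and contains $T^{\gcd(n,n')}$, hence $T^{n/q}$ for some prime $q\mid n$. Put
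\[
\mathfrak a'=\operatorname{span}\{g\xi g\inv-\xi\mid g\in\tilde N,\ \xi\in\mathfrak a\}\subset\mathfrak a .
\]
This subspace is $\tilde G$-stable and has zero $n'$-component. Its projection to $\mathfrak s_n$ is the orthogonal complement of the $N$-fixed vectors, which is all of $\mathfrak s_n$ by Lemma~\ref{lem:normal}. Repeating the step for each $n'$ proves the claim.

Let $w\in V_n^{\otimes m}$ consist of the coefficients of $v$ that have the unit label in all factors of the other levels. By the claim, $w$ is annihilated by $\mathfrak s_n$, and so by its complexification. Also $w_{1,\dots,1}=v_\one>0$.

The matrices $T$ and $E_\sigma$ generate a finite abelian subgroup of $G_n$. Let $\chi_b$ be its character on $e_b$. Then $\chi_1=1$, and the $\chi_b$ are distinct by Lemma~\ref{lem:separate}. Take $\xi$ and $a$ as in Lemma~\ref{lem:tangent}. Let $\eta\in\mathfrak s_n\otimes\CC$ be the component of $\xi$ on which this finite group acts, under conjugation, by the character $\chi_a$. Thus $\eta_{bc}=\xi_{bc}$ if $\chi_b=\chi_a\chi_c$, and $\eta_{bc}=0$ otherwise. It follows that $\eta_{a1}\neq0$, and that $\eta_{ac}=0$ for $c\neq1$.

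Moreover $\eta_{1c}=0$ for all $c$. Otherwise $\chi_c=\chi_a\inv$. On the sign matrices this gives $c=a$, and on $T$ it then gives $\theta_a^2=1$. That is impossible, since $\theta_a\neq1$ has odd order.

The coefficient of $e_a\otimes e_1\otimes\dots\otimes e_1$ in $\eta\cdot w=0$ is therefore
\[
\sum_c\eta_{ac}\,w_{c,1,\dots,1}+\sum_{j=2}^m\sum_c\eta_{1c}\,w_{a,1,\dots,c,\dots,1}=\eta_{a1}v_\one\neq0,
\]
where $c$ stands in position $j$ in the double sum. This is a contradiction.
\end{proof}

\section{Witt equivalence from modular data}
\label{sec:main}

\begin{Thm}\label{thm:main}
Let $\C$ and $\D$ be positive modular categories with $[\C][\D]\inv\in\W_0$. The following are equivalent:
\begin{enumerate}
\item $\C$ and $\D$ are Witt equivalent.
\item There is a matrix $M$ of nonnegative integers with $S_\C M=MS_\D$, $T_\C M=MT_\D$ and $M_{\one\one}>0$.
\end{enumerate}
In particular, $\C$ and $\D$ are Witt equivalent if they have the same modular data.
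\end{Thm}
\begin{proof}
The first condition implies the second by Lemma~\ref{lem:witt}. Assume the second, so that $\mathcal X=\C\boxtimes\D^\rev$ has a nonnegative invariant. Write
\[
[\mathcal X]=x\prod_n[\B_n]^{k_n},\qquad x\in\W_{\mathrm{wgt}},\quad k_n\in\ZZ,
\]
and let $e$ be the order of $x$. The tensor power of the invariant is a nonnegative invariant of $\mathcal X^{\boxtimes e}$. This category is Witt equivalent to the product of $e|k_n|$ copies of $\B_n$ or $\B_n^\rev$, according to the sign of $k_n$, over all $n$. By Lemma~\ref{lem:witt} that product has a nonnegative invariant. By Proposition~\ref{prop:none}, all $k_n$ vanish.

So $\mathcal X$ is Witt equivalent to $\A$ or $\A\boxtimes\mathcal I$ as in Section~\ref{sec:prelims}, and this representative has a nonnegative invariant $v$. A nonzero vector fixed by $S$ and $T$ forces the central charge to be $1$, which excludes $\A\boxtimes\mathcal I$. Since $\A$ is anisotropic, $Tv=v$ shows that $v$ is supported on the unit. As $S_{a\one}\neq0$ for all $a$, the equation $Sv=v$ now gives $\A=\Vect$.

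For the last statement take for $M$ the permutation matrix that identifies the modular data.
\end{proof}

The case $\D=\Vect$ is a criterion for the existence of a gapped boundary. It amounts to a linear program in the modular data.

\begin{Cor}
A positive modular category with Witt class in $\W_0$ is a Drinfeld center if and only if it has a nonnegative invariant.
\end{Cor}

For weakly group-theoretical categories, a hypothesis on one of the two categories is enough.

\begin{Cor}
Every modular category with the same modular data as a positive weakly group-theoretical modular category $\C$ is Witt equivalent to $\C$.
\end{Cor}
\begin{proof}
Let $\E\subset\C$ be a maximal Tannakian subcategory and $\E'$ its centralizer. The de-equivariantization of $\E'$ by $\E$ is the core of $\C$. By \cite{Nat18} it is pointed, or the product of a pointed and an Ising category. So it is the Deligne product of subcategories whose dimensions are powers of distinct primes $p$, and these are stable under all braided autoequivalences. Equivariantizing them gives pairwise centralizing subcategories $\E\subset\E_p\subset\E'$ such that $\dim\E_p/\dim\E$ is a power of $p$, and these ratios have product $\dim\E'/\dim\E$.

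Modular data determine the fusion subcategories, their dimensions and their centralizers. They also determine which subcategories are Tannakian, these being the symmetric ones with trivial twists. Hence a category $\D$ with the same modular data contains a configuration of the same kind. De-equivariantizing it shows that $\D$ is Witt equivalent to a product of categories of prime power dimension. Such categories are nilpotent \cite{ENO}, so $[\D]\in\W_{\mathrm{wgt}}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Isotopes that are not Galois twists}
\label{sec:more}

Witt equivalence is much coarser than the relations known between the examples of \cite{MS}. We show that those relations are far from accounting for all isotopes. The only property of braided zesting \cite{DGPRZ} that we need is that it does not change the adjoint subcategory $\C_\ad$ as a braided category.

\begin{Thm}\label{thm:many}
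For $m\geq3$ there are an indecomposable group $G$ of order $3\cdot7^{2m}$ and $7^{m^3/6-O(m^2)}$ three-cocycles $\omega$ on $G$ with the following properties. The categories $\CTR(\Vect_G^\omega)$ are prime, they all have the modular data of $\CTR(\Vect_G)$, and no two of them are related by a sequence of braided equivalences, Galois twists and zestings.
\end{Thm}
\begin{proof}
Let $F=\FF_{7^m}$, and let $P=F\times F$ with the product
\[
(x,z)(x',z')=(x+x',\,z+z'+xx'^7).
\]
Two elements commute if and only if $x$ and $x'$ are linearly dependent over $\FF_7$. The map $\tau(x,z)=(2x,4z)$ is an automorphism of order $3$ without nontrivial fixed points. So $G=P\rtimes\langle\tau\rangle$ is a Frobenius group. It is indecomposable, its center is trivial, $[G,G]=P$, and $C_G(g)=\langle g\rangle$ for $g\notin P$.

Let $G$ act on $F$ through $G/P$, with $\tau$ acting as $2$. Then $c((x,z)\tau^j)=x$ is a crossed homomorphism $G\to F$. Every alternating $\FF_7$-trilinear form $f$ on $F$ is $G$-invariant, since $2^3=1$ in $\FF_7$. The cup product therefore gives a normalized three-cocycle
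\[
\omega_f(g,h,k)=\exp\Big(\frac{2\pi i}7f\big(c(g),\,g\cdot c(h),\,gh\cdot c(k)\big)\Big).
\]
Put $\C_f=\CTR(\Vect_G^{\omega_f})$. There are $7^{\binom m3}$ forms $f$.

\smallskip
\emph{Modular data.} As $G$ acts on $F$ by scalars, the values of $c$ on a subgroup lie in the span of its values on generators. If $g$ and $h$ commute, then $c(g)$ and $c(h)$ are linearly dependent. So $\omega_f$ is identically $1$ on $\langle g,h,x\rangle$ for every commuting pair $g,h$ and every $x\in G$.

We use the description of the modular data in \cite{CGR}. The simple objects are given by pairs $(g,\chi)$, where $g$ represents a conjugacy class and $\chi$ is an irreducible projective character of $C_G(g)$ for the cocycle
\[
\alpha_g(x,y)=\omega_f(g,x,y)\,\omega_f(x,g,y)\inv\omega_f(x,y,g).
\]
Here $\alpha_g=1$ by the above, so the pairs do not depend on $f$. For a simple object $X=(g,\chi)$ and commuting elements $g',h'$, let $\chi_X(g',h')$ be the trace of $h'$ on the component of $X$ of degree $g'$. For $h\in C_G(g)$, the number $\chi_X(xgx\inv,xhx\inv)$ is $\chi(h)$ times a product of values of $\omega_f^{\pm1}$ on $\langle g,h,x\rangle$. Thus $\chi_X$ does not depend on $f$ either. Neither do
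\[
\theta_X=\frac{\chi(g)}{\chi(1)},\qquad S_{XY}=\frac1{|G|}\sum_{g'h'=h'g'}\overline{\chi_X(g',h')\chi_Y(h',g')}.
\]

\smallskip
\emph{Primality.} Suppose $\C_f=\C_1\boxtimes\C_2$ with modular factors. The objects of $\C_i$ are supported on a normal subgroup $K_i$ of $G$. We have $K_1K_2=G$, and $K_1$ commutes with $K_2$ because the factors centralize each other. Say $K_1$ contains some $g\notin P$. Then $K_2$ is a normal subgroup contained in $\langle g\rangle$, so it is trivial. Hence $\C_2\subset\Rep(G)$ is both symmetric and modular, and so $\C_2=\Vect$.

\smallskip
\emph{Counting.} The invertible objects of $\C_f$ are the characters of $G/P$. Their centralizer $(\C_f)_\ad$ consists of the objects supported on $P$. It contains $\Rep(G)$, and its de-equivariantization by $\Rep(G)$ is $\Vect_P^{\omega_f}$.

Fix $f_0$. We bound the number of forms $f$ for which there is a braided equivalence $(\C_f)_\ad\cong(\C_{f_0})_\ad$. Such an equivalence takes $\Rep(G)$ to a Tannakian subcategory of $(\C_{f_0})_\ad$. This subcategory determines $\Vect_P^{\omega_f}$, and hence the class of $\omega_f|_P$ up to $\Aut(P)$.

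Put $d=|G|^2$. The dimensions in a strictly increasing chain of fusion subcategories of $\C_{f_0}$ are integers that properly divide each other. So each fusion subcategory is generated by at most $\log_2d$ simple objects, and there are at most $d^{\log_2d}=7^{O(m^2)}$ of them. Also $|\Aut(P)|\leq|P|^{2m}=7^{O(m^2)}$.

It remains to bound the kernel of $f\mapsto[\omega_f|_P]\in H^3(P,\CC^\times)$. The corresponding map to $H^3(F,\CC^\times)$ is injective, because the antisymmetrization of the cocycle depends only on its class and gives back $6f$. Let $Z=0\times F$, so that $P/Z=F$. By the Lyndon--Hochschild--Serre spectral sequence, the kernel of the inflation $H^3(F,\CC^\times)\to H^3(P,\CC^\times)$ has order at most
\[
|\Hom(F,\widehat Z)|\cdot|H^2(Z,\CC^\times)|=7^{m^2+\binom m2}.
\]

Altogether, $7^{O(m^2)}$ forms give any one adjoint subcategory. A Galois twist replaces $f$ by one of its six nonzero multiples, and zesting preserves the adjoint subcategory. The bound follows.
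\end{proof}

The categories $\C_f$ are defined over cyclotomic fields, so both questions at the end of \cite{MS} have a negative answer. In terms of the dimension $d$, Theorem~\ref{thm:many} gives $\exp(c\log^3d)$ isotopes for a constant $c>0$.

Up to the value of $c$, this cannot be improved with twisted doubles, since there are only $\exp(O(\log^3d))$ twisted doubles of dimension $d$ in all. The number of groups obeys this bound by \cite{Pyb}. The order of $H^3(G,\CC^\times)$ obeys it too. Indeed, it suffices to consider Sylow subgroups. If $Q$ has order $p^{b+1}$ and $Z\subset Q$ is central of order $p$, the same spectral sequence gives
\[
|H^3(Q,\CC^\times)|\leq p\cdot|H^2(Q/Z,\FF_p)|\cdot|H^3(Q/Z,\CC^\times)|,
\]
and $\dim H^2(Q/Z,\FF_p)\leq b(b+1)/2$.

All the categories $\C_f$ are centers, so they are Witt equivalent, and Theorem~\ref{thm:main} suggests Witt equivalence as the relation to expect between isotopes. Our proof does not extend as it stands to the even levels of $\slt$ or to higher rank, where sign matrices need not separate the simple objects.

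\begin{Qu}
Does Theorem~\ref{thm:main} hold for the subgroup of the Witt group generated by all the categories $\C(\mathfrak g,k)$? Are any two positive modular categories with the same modular data Witt equivalent?
\end{Qu}

\end{document}
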